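\documentclass[envcountsect]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}
\usepackage[hidelinks]{hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PrA}{\mathbf{PrA}}

\begin{document}
\title{A Short Proof of the Lexicographic Embedding Theorem
for Presburger Arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Pakhomov and Zapryagaev showed that each linear order definable in
$(\ZZ,<,+)$ has a definable embedding into a lexicographic power of $\ZZ$.
We give a short proof from quantifier elimination and Dickson's lemma, which
also yields the optimal exponent $m+1$ for orders on subsets of $\ZZ^m$.
\end{abstract}

\section{Introduction}

The first-order theory of $(\ZZ,<,+)$ is known as Presburger arithmetic,
$\PrA$. By quantifier elimination \cite{presburger}, its definable sets are
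built from linear inequalities and congruences. We are concerned with the
linear orders that can be built in this way.

For $m\ge1$, call a linear order \emph{$m$-dimensionally definable} in a
structure $M$ if it is a definable relation on a definable subset of $M^m$.
Write $[k]=\{0,\ldots,k-1\}$. Throughout, products such as $[k]\times\ZZ^m$
are ordered lexicographically, the first coordinate being the most significant.

Pakhomov and Zapryagaev \cite{zp2017,pz2020} proved that an order
$m$-dimensionally definable in $(\ZZ,<,+)$ has Hausdorff rank at most $m$,
that is, it admits a not necessarily definable embedding into some
$[k]\times\ZZ^m$. Zapryagaev \cite{z2019} then described the case $m=2$ by
means of definable subsets of lexicographic powers of $\ZZ$. Finally,
Pakhomov and Zapryagaev \cite{pz2022} proved that every definable order embeds
\emph{definably} into some $\ZZ^n$. They noted that their argument gives
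$n=(m+1)^2$ and asked for the least possible $n$. We reprove their theorem in
the following sharp form.

\begin{theorem}\label{main}
A linear order that is $m$-dimensionally definable in $(\ZZ,<,+)$ has a
definable embedding into $[k]\times\ZZ^m$ for some $k$, and hence into
$\ZZ^{m+1}$.
\end{theorem}

The exponent $m+1$ cannot be lowered, so this answers their question. As in
\cite{pz2022}, the construction is uniform in parameters and therefore passes
to non-standard models.

\begin{theorem}\label{non-standard}
Let $M\models\PrA$. A linear order that is $m$-dimensionally definable in $M$,
possibly with parameters, has an $M$-definable embedding into $M^{m+1}$.
\end{theorem}

The proof in \cite{pz2022}, the only earlier one known to us, uses the rank
bound, the decomposition of definable sets into fundamental lattices, the
piecewise polynomiality of counting functions, and a construction of definable
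paths. It runs one induction on the degree of a counting function and another
on the rank. We need none of these tools, and we use a single induction on $m$.
The idea is to cut $\ZZ^m$ into finitely many cells, mark a point in each, and
record for every $y$ how far from the marked point one must go, inside the
cell, to overtake $y$ in the order. This quantity is monotone in $y$. Elements
that share a finite value of it are trapped between two nearby points of the
cell, and this confines them to a bounded number of hyperplanes.

Several ingredients have precedents. Dividing a definable order into convex
pieces of smaller dimension is the strategy of Ramakrishnan \cite{ramakrishnan}
and Walsberg \cite{walsberg} in the o-minimal setting; see also
\cite{onshuussteinhorn}. Ramakrishnan's bound for o-minimal fields, obtained by
absorbing finite coordinates into their neighbours, is the analogue of ours.
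From \cite{pz2022} we take the use of definable families, the idea that
intervals between nearby points are small, and the use of order-extremal points
of balls. Lemma~\ref{step} is the standard finiteness argument for Graver bases
\cite{graver}. What we add is Lemma~\ref{thin}, which replaces counting by a
direct look at the defining formula, and the monotone map of
Lemma~\ref{monotone}.

Section~2 collects the two classical facts that we use. Section~3 introduces
cells, and Section~4 constructs the monotone map. Section~5 contains the proofs
of Theorems~\ref{main} and~\ref{non-standard} and the example showing that the
bound is sharp.

\section{Presburger arithmetic}

Unless another model is named, ``definable'' refers to $(\ZZ,<,+)$. Every
integer is definable, so parameters make no difference there. A family of sets
$\langle A_p\mid p\in P\rangle$ is \emph{definable} if $P\subseteq\ZZ^q$ and
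$\{(p,x)\mid p\in P,\ x\in A_p\}$ are definable. Families of orders and of maps
are treated through their domains and graphs. A map $f$ between linear orders
is \emph{monotone} if $x\le y$ implies $f(x)\le f(y)$, and an \emph{embedding}
if $x<y$ implies $f(x)<f(y)$. Its \emph{fibres} are the preimages of points.

\begin{theorem}[Presburger \cite{presburger}]\label{qe}
Every definable subset of $\ZZ^n$ is a Boolean combination of inequalities
$t\ge0$ and congruences $t\equiv0\pmod N$, where the $t$ are affine functions
with integer coefficients and the moduli $N$ are positive integers.
\end{theorem}

\begin{lemma}[Dickson \cite{dickson}]\label{dickson}
Every set $S\subseteq\NN^n$ has a finite subset $S_0$ such that each element of
$S$ is coordinatewise greater than or equal to some element of $S_0$.
\end{lemma}

We measure distances in $\ZZ^m$ by the norm $|x|=|x_1|+\dots+|x_m|$. The
\emph{base point} of a non-empty set $X\subseteq\ZZ^m$ is the lexicographically
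first of its finitely many points of least norm. In a definable family, the
base point is a definable function of the parameter.

\section{Cells}

In this section and the next, fix $m\ge1$ and a definable family
$\langle\prec_p\mid p\in P\rangle$ of linear orders on the whole of $\ZZ^m$.
Apply Theorem~\ref{qe} to the relations $x\prec_p y$ and $y\prec_p x$. We obtain
a common modulus $N\ge1$ and functions
\[
t_i(p,x,y)=\alpha_i(x)+\beta_i(y)+\gamma_i(p),\qquad 1\le i\le l,
\]
with $l\ge1$, where $\alpha_i,\beta_i$ are linear and $\gamma_i$ is affine, all
with integer coefficients. The result of comparing $x$ with $y$ under $\prec_p$
(smaller, equal or greater) depends only on the residues of $p,x,y$ modulo $N$
and on which of the inequalities $t_i(p,x,y)\ge0$ hold.

\begin{definition}
Two points $x,x'\in\ZZ^m$ belong to the same \emph{$p$-cell} if
$x-x'\in N\ZZ^m$ and, for every $i$ such that $\beta_i$ is the zero form,
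\[
\alpha_i(x)+\gamma_i(p)\ge0\iff\alpha_i(x')+\gamma_i(p)\ge0.
\]
\end{definition}

A $p$-cell is specified by a residue class and a list of truth values. These
labels range over a finite set $\Sigma$ independent of $p$, and for each label
the corresponding sets, some possibly empty, form a definable family.

We first show that, within a cell, one can always approach a given point by a
step of bounded length.

\begin{lemma}\label{step}
There is a finite set $H\subseteq\ZZ^m$, independent of $p$, with the following
property. If $o$ and $x$ are distinct points of a $p$-cell, then this cell
contains a point $x'$ with $x-x'\in H$ and $|x'-o|<|x-o|$.
\end{lemma}
\begin{proof}
Let $\Lambda$ consist of $\alpha_1,\ldots,\alpha_l$ and the $m$ coordinate
forms. To each non-zero $v\in N\ZZ^m$ attach the tuple of natural numbers
\[
\bigl(\max(\lambda(v),0),\ \max(-\lambda(v),0)\bigr)_{\lambda\in\Lambda}.
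\]
Lemma~\ref{dickson}, applied to these tuples, gives a finite set
$H\subseteq N\ZZ^m\setminus\{0\}$ such that for every non-zero $v\in N\ZZ^m$
there is $h\in H$ with $\lambda(h)$ between $0$ and $\lambda(v)$, inclusive,
for all $\lambda\in\Lambda$.

Take such an $h$ for $v=x-o$ and put $x'=x-h$. Then $x-x'\in N\ZZ^m$, and each
$\alpha_i(x')$ lies between $\alpha_i(o)$ and $\alpha_i(x)$. Hence $x'$ is in
the cell of $o$ and $x$. Since $\Lambda$ contains the coordinate forms,
$|x'-o|=|v|-|h|<|x-o|$.
\qed\end{proof}

Next we show that few elements fit between the two ends of such a step. Choose
an integer vector $w=(1,w_2,\ldots,w_m)$ with $\beta_i(w)\ne0$ for every
non-zero form $\beta_i$; the vector $(1,c,\ldots,c^{m-1})$ will do for large
$c$. Define
\[
\pi\colon\ZZ^m\to\ZZ^{m-1},\qquad \pi(y)=(y_2-w_2y_1,\ldots,y_m-w_my_1).
\]
The fibres of $\pi$ are the lines $y+\ZZ w$. (For $m=1$, the set $\ZZ^0$ is a
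point and the only fibre is $\ZZ$.)

\begin{lemma}\label{thin}
There is $R\ge1$, independent of $p$, with the following property. If $x$ and
$x'$ are distinct points of a $p$-cell and $x-x'\in H$, then $\pi$ is at most
$R$-to-one on the closed $\prec_p$-interval with endpoints $x$ and $x'$.
\end{lemma}
\begin{proof}
Let $K=\max\{|\alpha_i(h)|\mid 1\le i\le l,\ h\in H\}$, and let $y$ be in the
interval. Comparing $x$ with $y$ and comparing $x'$ with $y$ give different
results. As $x$ and $x'$ have the same residues, there is an $i$ for which
exactly one of the numbers $t_i(p,x,y)$ and $t_i(p,x',y)$ is non-negative.
These numbers differ by $\alpha_i(x-x')$, so
\begin{equation}\label{slab}
|t_i(p,x,y)|\le K.
\end{equation}
Moreover $\beta_i$ is not the zero form, because $x$ and $x'$ are in the same
cell.

For such an $i$, as $y$ runs through a fibre of $\pi$, the value $t_i(p,x,y)$
runs through an arithmetic progression with difference $\beta_i(w)\ne0$. Thus
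\eqref{slab} holds for at most $2K+1$ points of that fibre, and we may take
$R=l(2K+1)$.
\qed\end{proof}

\section{Monotone maps}

We keep $\pi$ and $R$ from the previous section.

\begin{lemma}\label{monotone}
For some $r$ there is a definable family of monotone maps
\[
G_p\colon(\ZZ^m,\prec_p)\to[r]\times\ZZ
\]
such that $\pi$ is at most $R$-to-one on every fibre of every $G_p$.
\end{lemma}
\begin{proof}
Write $\prec$ for $\prec_p$. For a non-empty $p$-cell $X$ with base point $o$,
define $g_X\colon\ZZ^m\to\ZZ\cup\{\pm\infty\}$ by
\[
g_X(y)=
\begin{cases}
\phantom{-}\min\{|x-o|\mid x\in X,\ x\succeq y\}&\text{if }y\succeq o,\\
-\min\{|x-o|\mid x\in X,\ x\preceq y\}&\text{if }y\preceq o,
\end{cases}
\]
where $\min\emptyset=+\infty$. This function vanishes exactly at $o$ and is
finite on $X$. It is monotone, since as $y$ increases the first set shrinks and
the second grows.

Identify $-\infty$, an integer $s$, and $+\infty$ with the elements $(0,0)$,
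$(1,s)$ and $(2,0)$ of the lexicographically ordered group $\ZZ^2$. This
preserves their order. In that group put
\[
G_p=\sum_X g_X,
\]
the sum being over the non-empty $p$-cells. There are at most $|\Sigma|$
summands, each definable uniformly in $p$. So the $G_p$ form a definable family
of monotone maps into $[r]\times\ZZ$, where $r=2|\Sigma|+1$. If $y\prec y'$ and
one summand increases strictly from $y$ to $y'$, then so does the sum. Hence
every $g_X$ is constant on every fibre of $G_p$.

Let $F$ be a non-empty fibre of $G_p$, and let $X$ be a cell that meets $F$,
with base point $o$. The constant value $s$ of $g_X$ on $F$ is then finite. If
$s=0$, then $F=\{o\}$ and there is nothing to prove.

Suppose $s>0$. The points of $X$ at distance $s$ from $o$ form a non-empty
finite set. Let $x$ be its $\prec$-greatest element, and let $x'\in X$ be given
by Lemma~\ref{step}, so that $x-x'\in H$ and $|x'-o|<s$. For $y\in F$, the
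equation $g_X(y)=s$ says that some point of $X$ at distance $s$ from $o$ is
$\succeq y$, and that no closer point of $X$ is. Therefore
\[
x'\prec y\preceq x\qquad\text{for all }y\in F.
\]
If $s<0$, take instead the $\prec$-least point $x\in X$ at distance $-s$ from
$o$. The same argument gives $x\preceq y\prec x'$ for all $y\in F$. In both
cases Lemma~\ref{thin} shows that $\pi$ is at most $R$-to-one on $F$.
\qed\end{proof}

\section{Embeddability of linear orders}

Theorem~\ref{main} is the case of a one-element family in the following
statement.

\begin{theorem}\label{general}
Let $m\ge1$, and let $\langle L_p\mid p\in P\rangle$ be a definable family of
linear orders on subsets of $\ZZ^m$. For some $k$ there is a definable family
of embeddings $f_p\colon L_p\to[k]\times\ZZ^m$.
\end{theorem}
\begin{proof}
We use induction on $m$. We may assume that $L_p=(\ZZ^m,\prec_p)$: place the
missing points above $L_p$ in their lexicographic order, and restrict the
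embedding afterwards. Take $\pi$, $R$ and $G_p$ as in Lemma~\ref{monotone}, and
let
\[
\rho_p(y)=\#\{y'\prec_p y\mid G_p(y')=G_p(y),\ \pi(y')=\pi(y)\}.
\]
This number belongs to $[R]$. Since $R$ is fixed, it is a definable function of
$(p,y)$.

We claim that for some $k'\ge1$ there is a definable family of maps
$e_p\colon\ZZ^m\to[k']\times\ZZ^{m-1}$ that are strictly increasing on each
fibre of $G_p$. If $m=1$, then $\pi$ is constant and $e_p=\rho_p$ works. If
$m>1$, let $\iota_p(y)\in\ZZ^{m-1}$ be the result of replacing the first
coordinate $z$ of $\pi(y)$ by $Rz+\rho_p(y)$. The value $\iota_p(y)$ determines
both $\pi(y)$ and $\rho_p(y)$, so $\iota_p$ is injective on each fibre
$G_p^{-1}(u)$. Transporting $\prec_p$ from these fibres along $\iota_p$ gives a
definable family of linear orders on subsets of $\ZZ^{m-1}$, indexed by
$(p,u)\in P\times\ZZ^2$. The induction hypothesis provides a definable family
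of embeddings $f'_{p,u}$ of these orders into some $[k']\times\ZZ^{m-1}$. Then
$e_p(y)=f'_{p,G_p(y)}(\iota_p(y))$ is as claimed.

As $G_p$ is monotone, $y\mapsto(G_p(y),e_p(y))$ embeds $L_p$ into
\[
[r]\times\ZZ\times[k']\times\ZZ^{m-1}.
\]
The map $(z,j)\mapsto k'z+j$ is a definable order isomorphism from
$\ZZ\times[k']$ onto $\ZZ$. Applying it to the second and third coordinates
gives a definable family of embeddings into $[r]\times\ZZ^m$.
\qed\end{proof}

\noindent\emph{Proof of Theorem~\ref{non-standard}.}
Let the domain and the relation of the order be given by formulas
$\varphi(a,x)$ and $\psi(a,x,y)$, where $a\in M^q$. Let $\chi(p)$ be the formula
saying that $\psi(p,\cdot,\cdot)$ linearly orders the set defined by
$\varphi(p,\cdot)$. Apply Theorem~\ref{general} to the family of these orders in
$\ZZ$, indexed by the solutions of $\chi$. It gives a formula $\theta(p,x,z)$,
with $z$ of length $m+1$, such that $\ZZ$ satisfies the sentence ``for every $p$
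with $\chi(p)$, the formula $\theta(p,\cdot,\cdot)$ defines an embedding of the
order with parameter $p$ into the lexicographic order on $(m+1)$-tuples''. The
model $M$ satisfies the same sentence, and $M\models\chi(a)$. So
$\theta(a,\cdot,\cdot)$ defines the required embedding.
\qed

\medskip
We end by checking that $\ZZ^{m+1}$ cannot be replaced by $\ZZ^m$. For $m\ge1$
the ordinal $\omega^m+1$ is $m$-dimensionally definable: order $\NN^m$
lexicographically and put the point $(-1,\ldots,-1)$ on top.

\begin{proposition}\label{sharp}
For no $m\ge0$ does $\omega^m+1$ embed into $\ZZ^m$, definably or otherwise.
\end{proposition}
\begin{proof}
For $m=0$ the first order has two points and the second has one. Let $m\ge1$,
and suppose that $f$ is an embedding. On $\NN^m$ the first coordinate of $f$ is
monotone and bounded above, so it is constant on a non-empty final segment. For
large $n$ this segment contains $\{n\}\times\NN^{m-1}$ and the point
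$(n+1,0,\ldots,0)$. The other coordinates of $f$ then embed $\omega^{m-1}+1$
into $\ZZ^{m-1}$, which is impossible by induction.
\qed\end{proof}

Thus, for every $m\ge1$, the least $n$ such that all $m$-dimensionally
definable linear orders embed definably into $\ZZ^n$ is exactly $m+1$.

\end{document}
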